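\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Large hyperbolic circles at the critical Sobolev exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corso and Ravotti expanded the averages over circle arcs of radius $t$, in the unit tangent bundle of a compact hyperbolic surface, up to a remainder $O(te^{-t})$, for observables in the Sobolev space $W^s$ with $s>11/2$. We prove that this remainder estimate holds if and only if $s\geq5/4$. More generally, for every $s>1$ we obtain an expansion with remainder $O(e^{-(2s-3/2)t})$ if $s<3/2$ and $O(e^{-(s-\varepsilon)t})$ if $s\geq3/2$, and we show that these exponents cannot be improved. The expansion includes the contribution of the endpoints to all orders and is uniform in the angle of the arc. We also obtain the Flaminio--Forni expansion of horocycle averages in the optimal range $s>1$, and a central limit theorem which answers a question of Corso and Ravotti.
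\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Expanding circles on hyperbolic surfaces}
A circle with fixed centre and growing radius becomes uniformly distributed when it is projected to a compact hyperbolic surface. Randol~\cite{Randol} proved this with a rate. Margulis~\cite{Margulis} treated the lifts of the circles to the unit tangent bundle, by an argument later generalized by Eskin and McMullen~\cite{EM}.

The finer structure of the error was first understood for horocycles. After the bounds of Burger~\cite{Burger}, Flaminio and Forni~\cite{FF} expanded horocycle averages in terms of invariant distributions, for observables of Sobolev order $s>3$. Bufetov and Forni~\cite{BF} passed to rectifiable arcs, and Ravotti~\cite{Rav} gave an elementary proof of the horocycle expansion for $s=6$. For circle arcs, Corso and Ravotti~\cite{CR} obtained the expansion recalled in Theorem~\ref{thm:CR}, for $s>11/2$. Corso~\cite{Corso} extended it to other homogeneous curves, and Edwards~\cite{Edwards} studied translates of orbits of symmetric subgroups. More recently, Deng and Sun~\cite{DS} gave expansions of arbitrary order for spherical averages with a smooth density in higher dimension, for sufficiently large Sobolev order. Faure~\cite{Faure} related spherical means on surfaces to Hilbert space models of the geodesic flow.

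This paper determines how the accuracy of the expansion depends on the regularity of the observable. We work in the whole range $s>1$, in which integration along a curve in a three-manifold makes sense.

\subsection{The setup}
Our notation follows~\cite{CR}. Let $\Gamma$ be a cocompact lattice in $G=\SL_2(\R)$, and let $\vol$ be the invariant probability measure on $M=\Gamma\backslash G$. The matrices
\[
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad V=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \Theta=\frac{U-V}2
\]
act as vector fields on $M$. Put $a_t=\exp tX$ and $n_y=\exp yU$. The geodesic flow is $\phi_t(x)=xa_t$ and the rotation flow is $r_\sigma(x)=x\exp\sigma\Theta$. The Casimir operator and the Laplacian are
\[
\square=-X^2+X-UV=-X^2-X-VU,\qquad \Delta=\square-2\Theta^2 .
\]
We write $\norm f$ for the $L^2$-norm and $\norm f_s=\norm{(1+\Delta)^{s/2}f}$ for the norm of $W^s(M)$. For $\theta\in(0,4\pi]$ we study
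\[
k_{f,\theta}(p,t)=\frac1\theta\int_0^\theta f(\phi_t\,r_\sigma p)\,d\sigma .
\]
For $s>1$ this functional extends continuously from smooth functions to $W^s(M)$, by the trace theorem. The extension is the usual integral when $f$ is continuous.

For $\mu\in\Spec(\square)$, let $\nu\in\R_{\geq0}\cup i\R_{>0}$ solve $1-\nu^2=4\mu$, and set $z_\pm=(1\pm\nu)/2$. The terms of our expansion are indexed by the triples
\[
\iota=(\mu,\pm,j),\qquad \mu\in\Spec(\square),\quad j\in\Z_{\geq0},
\]
where the sign $-$ is allowed only if $\mu>0$. We put
\[
b_\iota=\Re z_\pm+2j,\qquad e_\iota(t)=e^{-(z_\pm+2j)t},
\]
with one exception: $e_{(1/4,-,j)}(t)=te^{-(1/2+2j)t}$. The values $b_\iota$ form a discrete set of positive numbers.

With exponentials in place of sines and cosines, the main theorem of~\cite{CR} reads as follows.

\begin{thm}[{\cite[Thm.~1.8]{CR}}]\label{thm:CR}
Let $s>11/2$. There is $C>0$ such that, for $\theta\in(0,4\pi]$ and $f\in W^s(M)$, there are continuous functions $A^\pm_{\theta,\mu}f$ on $M$ with
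\begin{equation}\label{eq:normal}
\sum_{\mu>0,\,\pm}\norm{A^\pm_{\theta,\mu}f}_\infty\leq \frac C\theta\norm f_s
\end{equation}
and, for all $p\in M$ and $t\geq1$,
\begin{equation}\label{eq:CR}
\Bigl|k_{f,\theta}(p,t)-\int_Mf\,d\vol-\sum_{\mu>0,\,\pm}e_{(\mu,\pm,0)}(t)A^\pm_{\theta,\mu}f(p)\Bigr|\leq\frac C\theta(t+1)e^{-t}\norm f_s .
\end{equation}
\end{thm}

\subsection{Sharp quantitative equidistribution}
The natural parameter is
\[
L=\tfrac12\theta e^t,
\]
which for $t\geq1$ is comparable to the length of the arc. The endpoints of the arc enter through the differences
\[
[g]_\theta(p,t)=g(\phi_t\,r_\theta p)-g(\phi_tp).
\]

\begin{thm}\label{thm:main}
Let $1<\beta<s$. There is $C=C(\Gamma,s,\beta)$ with the following property. For $\theta\in(0,4\pi]$ and $f\in W^s(M)$ there are continuous functions $D_{\theta,\iota}f$, $u_jf$, $v_jf$ on $M$, linear in $f$, with
\begin{equation}\label{eq:coeff}
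\sup_{p\in M}\sum_{b_\iota\leq\beta}|D_{\theta,\iota}f(p)|+\sum_{1\leq2j+1\leq\beta}\bigl(\norm{u_jf}_\infty+\norm{v_jf}_\infty\bigr)\leq C\norm f_s,
\end{equation}
such that, for all $p\in M$ and all $t$ with $L\geq1$,
\begin{equation}\label{eq:main}
\begin{split}
k_{f,\theta}(p,t)={}&\int_Mf\,d\vol+\sum_{b_\iota\leq\beta}e_\iota(\log L)\,D_{\theta,\iota}f(p)\\
&+\frac1L\sum_{1\leq 2j+1\leq\beta}e^{-2jt}\Bigl([u_jf]_\theta(p,t)+\int_{\log(2/\theta)}^t[v_jf]_\theta(p,\xi)\,d\xi\Bigr)+\cR_\theta f(p,t),
\end{split}
\end{equation}
where
\begin{equation}\label{eq:rem}
|\cR_\theta f(p,t)|\leq C\bigl(L^{-1/2}e^{-2(s-1)t}+L^{-\beta}\bigr)\norm f_s .
\end{equation}
If $s\geq3/2$, the first summand in~\eqref{eq:rem} can be omitted. If $s>3/2$, then also $\sum_{\mu>0,\pm}\norm{D_{\theta,(\mu,\pm,0)}f}_\infty\leq C\norm f_s$.
\end{thm}

The coefficients do not depend on $s$ or $\beta$, and $u_jf$, $v_jf$ do not depend on $\theta$. For $s<3/2$ we may choose $\beta\geq2s-3/2$, and then the remainder is $O(e^{-(2s-3/2)t})$ for fixed $\theta$. The next result shows that both exponents are the right ones.

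\begin{thm}\label{thm:sharp}
Let $1<\beta<s$, $p\in M$ and $\theta\in(0,4\pi]$. There is $c>0$ such that, for all large $t$, the following hold.
\begin{enumerate}
\item If $s<3/2$, some smooth $f\neq0$ satisfies $|\cR_\theta f(p,t)|\geq c\,e^{-(2s-3/2)t}\norm f_s$.
\item If $\theta=4\pi$, some smooth $f\neq0$ satisfies $|\cR_\theta f(p,t)|\geq c\,e^{-st}\norm f_s$.
\end{enumerate}
\end{thm}

In particular, we find the exact range of validity of~\eqref{eq:CR}.

\begin{cor}\label{cor:54}
The estimate~\eqref{eq:CR} holds for every $s\geq5/4$, with continuous coefficients satisfying
\[
\sup_{p\in M}\sum_{\mu>0,\,\pm}|A^\pm_{\theta,\mu}f(p)|\leq \frac C\theta\norm f_s .
\]
They satisfy~\eqref{eq:normal} if $s>3/2$. If $s<5/4$, then~\eqref{eq:CR} fails for every $\Gamma$, $p$ and $\theta$, whatever absolutely summable coefficients are used.
\end{cor}

\begin{rmk}
Functions in $W^{5/4}(M)$ need not be bounded. The constants in Theorem~\ref{thm:main} do not depend on $\theta$, so the expansion applies to shrinking arcs as soon as their length is large. We do not decide whether~\eqref{eq:normal}, with the supremum inside the sum, holds for $5/4\leq s\leq3/2$.
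\end{rmk}

The exponent $5/4$ comes from the small angle between large circles and horocycles. For horocycles themselves the threshold is $1$.

\begin{thm}\label{thm:horo}
Let $s>1$ and $f\in W^s(M)$. There are continuous functions $D^\pm_\mu f$ such that, for all $x\in M$ and $L\geq1$,
\[
\Bigl|\frac1L\int_0^Lf(xe^{-\sigma V})\,d\sigma-\int_Mf\,d\vol-\sum_{\mu>0,\,\pm}e_{(\mu,\pm,0)}(\log L)\,D^\pm_\mu f(xa_{-\log L})\Bigr|\leq C\frac{1+\log L}L\norm f_s
\]
and $\sup_x\sum_{\mu>0,\pm}|D_\mu^\pm f(x)|\leq C\norm f_s$, where $C=C(\Gamma,s)$.
\end{thm}

This range is optimal, since integration along a curve is unbounded on $W^s(M)$ for $s\leq1$.

\subsection{A statistical limit theorem}
Suppose that the coefficients in~\eqref{eq:CR} vanish, as they do when $f$ is orthogonal to the positive Casimir eigenspaces. Corso and Ravotti reduce the fluctuations in this case to a difference of two geodesic integrals, and ask for its limiting law~\cite[Sec.~6.2]{CR}. We show that the two integrals are asymptotically independent.

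\begin{thm}\label{thm:CLT}
Let $f\in W^{5/4}(M)$ be real-valued, and let $\theta\in(0,4\pi)$, $\theta\neq2\pi$. Assume that $D_{\theta,(\mu,\pm,0)}f=0$ for all $\mu>0$. Then $v_0f$ is H\"older continuous with mean zero. If $p$ has law $\vol$, then
\[
\frac{e^t}{\sqrt t}\Bigl(k_{f,\theta}(p,t)-\int_Mf\,d\vol\Bigr)\longrightarrow\mathcal N\Bigl(0,\frac{8\varsigma^2}{\theta^2}\Bigr)
\]
in distribution as $t\to\infty$, where $\varsigma^2=\lim_{t\to\infty}t^{-1}\norm{\int_0^tv_0f\circ\phi_\xi\,d\xi}^2$.
\end{thm}

Let $f_0$ be the component of $f$ in $\ker\square$. If $s>5/2$ and $f\in W^s(M)$, the function $v_0f$ is cohomologous to $-Uf_0$ along the geodesic flow. Thus $\varsigma>0$ unless $Uf_0$ is a coboundary, which is the situation considered in~\cite{CR}.

\subsection{Outline of the proofs and layout of the article}
As in~\cite{CR,Rav,DS}, we start from the idea of Ratner~\cite{Ratner} and Burger~\cite{Burger} that the Casimir equation gives an ordinary differential equation in $t$. Iterating it produces a series of Harish-Chandra type, whose exponents are among the resonances found in~\cite{DFG}. The geodesic integral attached to $\mu=0$ already appears in~\cite{Rav,CR}.

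The new ingredient is the estimate of the source term. We localize $f$ at frequency at most $\lambda$ and Casimir parameter of size about $R^2$, and we never use the supremum norm of $f$. We use instead Margulis' thickening of the arc in an $L^2$ form, and the differential equation itself to limit the frequency in the flow direction. Rescaled trace inequalities were applied to horocycles by Flaminio, Forni and Tanis~\cite{FFT}, and decompositions of an arc at geometric scales near its endpoints are standard~\cite{BF,AB}. The resulting bound, Proposition~\ref{prop:apriori}, is then fed back into the equation to control the endpoint terms.

Section~\ref{sec:prelim} collects the spectral facts and Section~\ref{sec:ode} treats the differential equation. Section~\ref{sec:apriori} contains the two main estimates. The expansion is proved for localized functions in Section~\ref{sec:local} and for general functions in Section~\ref{sec:general}. Sections~\ref{sec:sharp} and~\ref{sec:CLT} prove optimality and the limit theorem.

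\section{Preliminaries on harmonic analysis}\label{sec:prelim}

We use the following standard facts (see~\cite{Lang} and~\cite[Sec.~2]{CR}). The space $L^2(M)$ has an orthonormal basis of smooth joint eigenfunctions of $\square$ and $\Theta$. The set $\Spec(\square)$ is discrete, and $\nu\in\{2,3,\dots\}$ when $\mu<0$. Every irreducible component with $\mu>0$ contains an eigenvector of $\Theta$ with eigenvalue $0$ or $\pm i/2$. The geodesic flow is mixing. We write $f_\mu$ for the component of $f$ with Casimir eigenvalue $\mu$.

For $R\in\{1,2,4,\dots\}$ put
\[
\Sigma_R=\{\mu\in\Spec(\square):R/2<\sqrt{1+|\mu|}\leq R\}.
\]
The numbers $\Re z_\pm$ lie in the union of $\frac12\Z$ and a finite subset of $(0,1)$. For $\mu\in\Sigma_R$ we have $|z_\pm|\lesssim R$, and $|\nu|\asymp R$ unless $\mu=1/4$. If moreover $\mu<0$, then $z_-<0$ and $z_+\asymp R$.

For $\lambda\geq R$, let $H(\lambda,R)$ be the span of the joint eigenfunctions with $\mu\in\Sigma_R$ on which $1+\Delta$ has eigenvalue at most $\lambda^2$. It is a finite-dimensional space of smooth functions.

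\begin{lem}\label{lem:blocks}
The fields $X,U,V$ map $H(\lambda,R)$ into $H(3\lambda,R)$ with norm at most $2\lambda$. Every $f\in W^s(M)$ is an orthogonal sum $\sum f_{\lambda,R}$ over powers of two $1\leq R\leq\lambda$, where $f_{\lambda,R}\in H(\lambda,R)$ and $\norm{f_{\lambda,R}}\lesssim\lambda^{-s}\norm f_s$.
\end{lem}

\begin{proof}
With $Y=(U+V)/2$ we have $\Delta=-X^2-Y^2-\Theta^2$ and $\square=-X^2-Y^2+\Theta^2$. The first identity gives the norm bound. On a joint eigenfunction with $\Theta f=\frac i2nf$, the eigenvalue of $\Delta$ is $\mu+n^2/2$, and the two identities show that it is at least $\max\{|\mu|,n^2/4\}$. The fields preserve $\mu$ and change $n$ by at most $2$. On $H(\lambda,R)$ they therefore increase this eigenvalue by at most $4\lambda+2$. For the last claim, let $f_{\lambda,R}$ be the part of $f$ with $\mu\in\Sigma_R$ and $\lambda/2<\sqrt{1+\Delta}\leq\lambda$.
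\end{proof}

\subsection*{Conventions}
Up to the end of Section~\ref{sec:general}, implied constants depend only on $\Gamma$ and on the fixed parameters $s,\beta,\gamma,N,j,b$. The symbol $\ell$ stands for $(2+\log\lambda)^C$, where $C$ has the same dependence and may change between occurrences. We always write
\[
\omega=\lambda e^{-t}.
\]
Since $t=\log\lambda+\log(1/\omega)$, we have
\begin{equation}\label{eq:log}
1+t\lesssim\ell\ \text{ if }\omega\gtrsim1,\qquad(1+t)\omega^b\lesssim\ell\,\omega^{b'}\ \text{ if }\omega\lesssim1\text{ and }b'<b\text{ are fixed}.
\end{equation}

\section{Reduction to an ordinary differential equation}\label{sec:ode}

\subsection{Normalized arcs}
For $q\in M$ and $|\kappa|\leq4\pi^2$ put
\[
W_\kappa=\kappa U-V,\qquad x_\sigma=q\exp\sigma W_\kappa .
\]
For a weight $w$ on $[0,1]$ define
\[
K^w_f(t)=\int_0^1w(\sigma)f(x_\sigma a_t)\,d\sigma,\qquad K_f=K_f^1,\qquad[g]_t=g(x_1a_t)-g(x_0a_t).
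\]
All our estimates are uniform in $q$ and $\kappa$. From $\Ad(a_{-t})W_\kappa=\kappa e^{-t}U-e^tV$ we get, for $\delta>0$,
\begin{equation}\label{eq:scale}
\exp(\delta\sigma W_\kappa)\,a_t=a_{-\log\delta}\exp(\sigma W_{\kappa\delta^2})\,a_{t+\log\delta}.
\end{equation}
Since $2\Theta=W_1$, the choice $\delta=\theta/2$ gives
\begin{equation}\label{eq:circle}
k_{f,\theta}(p,t)=K_f(\log L)\qquad\text{for }q=pa_{\log(2/\theta)},\quad\kappa=\theta^2/4 .
\end{equation}

\begin{lem}\label{lem:equation}
For smooth $f$ and $w\in C^1[0,1]$,
\begin{equation}\label{eq:ode}
(K^w_f)''+(K^w_f)'+K^w_{\square f}=-\kappa e^{-2t}K^w_{U^2f}+e^{-t}\Bigl(w(1)Uf(x_1a_t)-w(0)Uf(x_0a_t)-K^{w'}_{Uf}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
For smooth $g$, the formula for $\Ad(a_{-t})W_\kappa$ gives
\begin{equation}\label{eq:V}
Vg(x_\sigma a_t)=\kappa e^{-2t}Ug(x_\sigma a_t)-e^{-t}\partial_\sigma\bigl(g(x_\sigma a_t)\bigr).
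\end{equation}
Insert this, with $g=Uf$, in $X^2f+Xf+\square f=-VUf$, and integrate against $w$.
\end{proof}

\subsection{Solving the equation}
Let $P_\mu=\partial_t^2+\partial_t+\mu=(\partial_t+z_+)(\partial_t+z_-)$, and fix $\gamma\in\R$. Put $g_z(\xi)=e^{-z\xi}1_{\xi\geq0}$ if $\Re z>\gamma$, and $g_z(\xi)=-e^{-z\xi}1_{\xi<0}$ if $\Re z<\gamma$. If $\Re z_\pm\neq\gamma$, define
\[
G^\gamma_\mu=\nu^{-1}(g_{z_-}-g_{z_+})\quad(\mu\neq1/4),\qquad G^\gamma_{1/4}(\xi)=\xi g_{1/2}(\xi).
\]
This function is continuous and $P_\mu G^\gamma_\mu=\delta_0$. By Section~\ref{sec:prelim}, there is $c=c(\Gamma,\gamma)>0$ such that
\begin{equation}\label{eq:green}
R|G^\gamma_\mu(\xi)|+|(G^\gamma_\mu)'(\xi)|\lesssim e^{-\gamma\xi-c|\xi|}\qquad(\mu\in\Sigma_R,\ \xi\neq0).
\end{equation}
The \emph{basic solutions} of $P_\mu y=0$ are $e^{-z_\pm t}$, or $e^{-t/2}$ and $te^{-t/2}$ if $\mu=1/4$.

We shall use the following \emph{uniqueness principle}. A finite sum of terms $t^me^{-bt}\psi(t)$, with $m\geq0$, $b\leq\beta$ and $\psi$ uniformly almost periodic, is identically zero if it is $o(e^{-\beta t})$. Indeed, a nonzero almost periodic function does not tend to zero.

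\begin{lem}\label{lem:solve}
Let $\gamma>1$ with $\gamma\notin\frac12\Z$. Suppose that $P_\mu y_\mu=S_\mu$ on $[T,\infty)$ for $\mu\in\Sigma_R$, with $S_\mu$ continuous, and that
\[
\sum_\mu|y_\mu(t)|\leq A,\qquad\sum_\mu|S_\mu(t)|\leq A'e^{-\gamma(t-T)} .
\]
Then $y_\mu=y^0_\mu+\rho_\mu$, where $y^0_\mu$ is a combination of the basic solutions with $0\leq\Re z_\pm<\gamma$, and
\[
\sum_\mu|\rho_\mu(t)|\lesssim R^{-1}(A+A')e^{-\gamma(t-T)}\qquad(t\geq T+1).
\]
The moduli of the coefficients of the functions $y^0_\mu(T+\cdot)$ have sum $\lesssim\int_T^{T+1}\sum_\mu|y_\mu|\,dt+A'/R$.
\end{lem}

\begin{proof}
Put $\tilde\rho_\mu(t)=\int_T^\infty G^\gamma_\mu(t-\xi)S_\mu(\xi)\,d\xi$. By~\eqref{eq:green}, $\sum_\mu|\tilde\rho_\mu(t)|\lesssim R^{-1}A'e^{-\gamma(t-T)}$. The function $y_\mu-\tilde\rho_\mu$ is a bounded solution of the homogeneous equation.

If $\mu\geq0$, call it $y^0_\mu$. Its coefficients are bounded by a constant times its $L^1$-norm on $[T,T+1]$. This is clear for each fixed $\mu$, and it is uniform for large $\mu$ because
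\[
\int_0^1|c_+e^{-ir\tau}+c_-e^{ir\tau}|\,d\tau\geq|c_\pm|-|c_\mp|/r\qquad(r>0).
\]
If $\mu<0$, boundedness forces $y_\mu-\tilde\rho_\mu=c_\mu e^{-z_+(t-T)}$, and evaluation at $T$ gives $\sum_{\mu<0}|c_\mu|\lesssim A+A'$. For the finitely many $\mu$ with $z_+<\gamma$, call this function $y^0_\mu$ and argue as before. For the others, add it to $\tilde\rho_\mu$ and use $e^{-z_+\tau}\lesssim R^{-1}e^{-\gamma\tau}$ for $\tau\geq1$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section and the next, $f\in H(\lambda,R)$ and $\norm f=1$. By homogeneity and Lemma~\ref{lem:blocks}, each estimate also applies to derivatives of $f$, at the cost of a factor $O(\lambda)$ per derivative.

\subsection{Averages along arcs}

\begin{lem}\label{lem:box}
For $t\geq0$,
\begin{align}
\int_0^1\!\!\int_0^1|f(x_\sigma a_{t+\tau})|^2\,d\sigma\,d\tau&\lesssim1+\omega,\label{eq:strip}\\
\int_0^1|f(x_\sigma)|^2\,d\sigma&\lesssim\lambda^2 .\label{eq:trace}
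\end{align}
\end{lem}

\begin{proof}
The partial derivatives of $(\sigma,\tau,y)\mapsto x_\sigma a_\tau n_y$ with respect to $y$ and $\tau$ are $U$ and $X+yU$. The derivative with respect to $\sigma$ is $-e^\tau V$ modulo $X$ and $U$. Hence this map is a local diffeomorphism with Jacobian $\asymp1$ on $[0,1]^3$. As $(q,\kappa)$ ranges in a compact set, the cube can be cut into a bounded number of pieces on which the map is injective. Therefore
\begin{equation}\label{eq:cube}
\int_{[0,1]^3}|F(x_\sigma a_\tau n_y)|^2\,d\sigma\,d\tau\,dy\lesssim\norm F^2
\end{equation}
for every continuous $F$. We combine this with the elementary inequality
\begin{equation}\label{eq:1d}
|\varphi(0)|^2\leq2m\int_0^1|\varphi|^2+\frac2m\int_0^1|\varphi'|^2\qquad(m\geq1).
\end{equation}
Let $F=f\circ\phi_t$, so that $\norm F=1$ and $\norm{UF}=e^{-t}\norm{Uf}\leq2\omega$. Apply~\eqref{eq:1d} in the variable $y$ with $m=1+\omega$, and then~\eqref{eq:cube} to $F$ and $UF$. This gives~\eqref{eq:strip}. For~\eqref{eq:trace}, apply~\eqref{eq:1d} in the variable $\tau$ with $m=\lambda$, and then~\eqref{eq:strip} at $t=0$ to $f$ and $Xf$.
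\end{proof}

A direct passage from~\eqref{eq:strip} to a fixed time would cost a factor $\lambda^{1/2}$. The differential equation reduces this to $(R+\omega)^{1/2}$.

\begin{lem}\label{lem:smooth}
If $\norm w_{C^1}\lesssim1$ and $w(0)=w(1)=0$, then $|K^w_f(t)|\lesssim(1+\omega)^{1/2}(R+\omega)^{1/2}$ for $t\geq0$.
\end{lem}

\begin{proof}
Put $y(\tau)=K^w_f(t+\tau)$ and $m=R+\omega$. Apply~\eqref{eq:strip} to $f$, $\square f$, $Uf$ and $U^2f$, and use~\eqref{eq:ode}. This gives
\[
\norm y_{L^2[0,1]}\lesssim(1+\omega)^{1/2},\qquad\norm{y''+y'}_{L^2[0,1]}\lesssim(R^2+\omega+\omega^2)(1+\omega)^{1/2}\lesssim m^2(1+\omega)^{1/2}.
\]
Fix a smooth $\zeta$ supported in $[0,1)$ with $\zeta(0)=0$ and $\zeta'(0)=1$, and put $\eta(\tau)=\zeta(m\tau)/m$. Integration by parts gives
\[
y(0)=\int_0^1\eta\,(y''+y')-\int_0^1(\eta''-\eta')\,y .
\]
Since $\norm\eta_{L^2}\lesssim m^{-3/2}$ and $\norm{\eta''-\eta'}_{L^2}\lesssim m^{1/2}$, the claim follows.
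\end{proof}

\begin{prop}\label{prop:apriori}
If $\norm w_{C^1}\lesssim1$, then for $t\geq0$
\[
\sum_\mu|K^w_{f_\mu}(t)|\lesssim\Phi(\omega):=R^{1/2}(1+\omega)^{1/2}+\ell\,(1+\omega).
\]
\end{prop}

\begin{proof}
Multiplying the $f_\mu$ by complex numbers of modulus one preserves the assumptions on $f$. So it suffices to bound $|K^w_f(t)|$.

Take a smooth dyadic partition of unity on $[0,1]$ which refines towards both endpoints, and stop it at scale $e^{-t}$. This writes $w$ as a sum of pieces of two kinds.
\begin{itemize}
\item For each power of two $\delta\in[e^{-t},1]$, there are $O(1)$ pieces $\tilde w$ supported in the interior of a subinterval of length $\delta$, with $|\tilde w|+\delta|\tilde w'|\lesssim1$.
\item There are two bounded pieces, each supported in a subinterval of length $e^{-t}$.
\end{itemize}
By~\eqref{eq:scale}, the integral over a subinterval of length $\delta\geq e^{-t}$ is $\delta$ times an integral over a normalized arc at time $t+\log\delta\geq0$. The new arc has another base point and parameter $\kappa\delta^2$, and $\omega$ becomes $\omega/\delta$.

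By~\eqref{eq:trace}, the pieces of the second kind contribute $\lesssim e^{-t}\lambda=\omega$. By Lemma~\ref{lem:smooth}, a piece of the first kind contributes
\[
\lesssim(\delta+\omega)^{1/2}(\delta R+\omega)^{1/2}\lesssim\begin{cases}\delta R^{1/2}&\text{if }\delta\geq\omega,\\(\delta R\omega)^{1/2}+\omega&\text{if }\delta<\omega.\end{cases}
\]
The second case occurs only for $e^{-t}\leq\delta<\lambda e^{-t}$, hence for $O(1+\log\lambda)$ values of $\delta$. Summing over $\delta$ completes the proof.
\end{proof}

\subsection{The endpoint terms}
Put $G_\mu=G^0_\mu$ for $\mu\neq0$, and $G_0(\xi)=\xi e^{-\xi}1_{\xi\geq0}$. Define
\[
h_\mu(x)=\int_\R G_\mu(\xi)\,Uf_\mu(xa_\xi)\,d\xi .
\]
Then
\begin{equation}\label{eq:h}
(X^2-X+\mu)h_\mu=Uf_\mu\quad(\mu\neq0),\qquad(X-1)^2h_0=Uf_0 .
\end{equation}
Although $h_\mu$ is built from a derivative of $f$, it satisfies a bound which is essentially that of the trace inequality~\eqref{eq:trace}.

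\begin{prop}\label{prop:h}
We have $\sup_{x\in M}\sum_\mu|h_\mu(x)|\lesssim\ell\lambda$.
\end{prop}

\begin{proof}
Choose a smooth $\chi$ supported in $(0,2)$ with $\sum_{m\in\Z}\chi(\xi-m)=1$. Fix $m$ and $x$, and put $\eta_\mu(\xi)=\chi(\xi-m)G_\mu(\xi)$. The bound~\eqref{eq:green} with $\gamma=0$ also holds for $G_0$, and $P_0G_0=\delta_0-e^{-\xi}1_{\xi\geq0}$. Hence, as functions and as measures on $[m,m+2]$ respectively,
\begin{equation}\label{eq:eta}
|\eta_\mu|\lesssim R^{-1}e^{-c|m|},\qquad|P_\mu\eta_\mu|\lesssim e^{-c|m|}(\delta_0+d\xi).
\end{equation}

We now choose an auxiliary arc. Let $\kappa=0$, $w(\sigma)=1-\sigma$, $t_1=\log(\lambda/R)\geq0$ and $q=xa_{m-t_1}$. Write $t=t_1+\xi-m$, so that $qa_t=xa_\xi$. Equation~\eqref{eq:ode} becomes
\[
Uf_\mu(xa_\xi)=K_{Uf_\mu}(t)-(\partial_t^2-\partial_t+\mu)\bigl(e^tK^w_{f_\mu}(t)\bigr).
\]
The transpose of $\partial_t^2-\partial_t+\mu$ is $P_\mu$, so
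\[
\int\eta_\mu(\xi)\,Uf_\mu(xa_\xi)\,d\xi=\int\eta_\mu(\xi)K_{Uf_\mu}(t)\,d\xi-\int e^tK^w_{f_\mu}(t)\,(P_\mu\eta_\mu)(d\xi).
\]
For $\xi\in[m,m+2]$ we have $\omega\asymp R$ and $e^t\asymp\lambda/R$. Proposition~\ref{prop:apriori} then gives
\[
\sum_\mu|K_{Uf_\mu}(t)|\lesssim\ell\lambda R,\qquad e^t\sum_\mu|K^w_{f_\mu}(t)|\lesssim\ell\lambda .
\]
By~\eqref{eq:eta}, $\sum_\mu|\int\eta_\mu(\xi)Uf_\mu(xa_\xi)\,d\xi|\lesssim e^{-c|m|}\ell\lambda$. It remains to sum over $m$.
\end{proof}

\begin{lem}\label{lem:boundary}
There are linear maps $u_j,v_j$ $(j\geq0)$, with values in continuous functions and independent of $q$ and $\kappa$, such that
\begin{equation}\label{eq:uv}
\sup_{x\in M}\sum_\mu\bigl(|u_jf_\mu(x)|+|v_jf_\mu(x)|\bigr)\lesssim\ell\lambda^{2j+1}
\end{equation}
and the functions $B_{j,f}(t)=[u_jf]_t+\int_0^t[v_jf]_\xi\,d\xi$ satisfy
\[
P_\mu\bigl(e^{-t}B_{0,f_\mu}\bigr)=e^{-t}[Uf_\mu]_t,\qquad P_\mu\bigl(e^{-(2j+1)t}B_{j,f_\mu}\bigr)=-e^{-(2j+1)t}B_{j-1,U^2f_\mu}\quad(j\geq1).
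\]
\end{lem}

\begin{proof}
Put $u_0f_\mu=h_\mu$ for all $\mu$, $v_0f_\mu=0$ for $\mu\neq0$, and $v_0f_0=-h_0$. Since $\partial_t[g]_t=[Xg]_t$, the case $j=0$ follows from~\eqref{eq:h} and Proposition~\ref{prop:h}.

For $j\geq1$ we must solve $(\partial_t-c_+)(\partial_t-c_-)B=-B_{j-1,U^2f_\mu}$, where $c_\pm=2j+1-z_\pm$. Either $c_\pm=0$ or $|\Re c_\pm|\geq1/2$. We solve two successive equations of the form
\[
(\partial_t-c)B=[u]_t+\int_0^t[v]_\xi\,d\xi .
\]
Suppose $|\Re c|\geq1/2$. Then $X-c$ is inverted on continuous functions by integrating $\mp e^{-c\xi}g\circ\phi_\xi$ over the half-line on which $e^{-c\xi}$ decays. Thus
\[
|(X-c)^{-1}g(x)|\leq\int_\R e^{-|\xi|/2}|g(xa_\xi)|\,d\xi,
\]
and a solution is
\[
B=\bigl[(X-c)^{-1}(u+v/c)\bigr]_t-\int_0^t[v/c]_\xi\,d\xi .
\]
The case $c=0$ requires $z_+=2j+1$. For a given $\mu$ it occurs at most once in the whole recursion, and never for $\mu=0$. Until it occurs we have $v=0$, so we may take $B=\int_0^t[u]_\xi\,d\xi$.

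These operations are bounded for the norm in~\eqref{eq:uv}, and passing from $f$ to $U^2f$ costs $O(\lambda^2)$. So~\eqref{eq:uv} follows by induction.
\end{proof}

\section{Asymptotics for spectrally localized functions}\label{sec:local}

Define
\[
J^N_f(t)=K_f(t)-\sum_{0\leq j<N}\kappa^je^{-(2j+1)t}B_{j,f}(t)\qquad(N\geq0).
\]
By Lemmas~\ref{lem:equation} and~\ref{lem:boundary},
\begin{equation}\label{eq:chain}
P_\mu J^N_{f_\mu}=-\kappa e^{-2t}J^{N-1}_{U^2f_\mu}\qquad(N\geq1).
\end{equation}
By~\eqref{eq:uv},
\begin{equation}\label{eq:Bsize}
e^{-(2j+1)t}\sum_\mu|B_{j,f_\mu}(t)|\lesssim\ell\,(1+t)\,\omega^{2j+1}.
\end{equation}
Together with Proposition~\ref{prop:apriori} and~\eqref{eq:log}, this yields
\begin{equation}\label{eq:Jsize}
\sum_\mu|J^1_{f_\mu}(t)|\lesssim\Phi(\omega)\quad(t\geq0),\qquad\sum_\mu|J^N_{f_\mu}(t)|\lesssim R^{1/2}+\ell\quad(t\geq\log\lambda).
\end{equation}

We also need the classical fact that $K_g(t)\to\int_Mg\,d\vol$ for continuous $g$. To see it, note that by uniform continuity $K_g(t)$ is close to the average of $g(x_\sigma a_\tau n_ya_t)$ over $\sigma\in[0,1]$ and $\tau,y\in[0,\varepsilon]$, uniformly in $t\geq0$. By~\eqref{eq:cube}, this average is the integral of $g\circ\phi_t$ against a bounded probability density. It converges to $\int_Mg\,d\vol$ by mixing.

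\subsection{The expansion to all orders}
Put $\gamma_N=2N-1/4$.

\begin{prop}\label{prop:orders}
There are numbers $D_\iota f$, linear in $f$ and continuous in $q$, such that for each $N\geq1$ the function
\[
\rho^N_f(t)=J^N_f(t)-\int_Mf\,d\vol-\sum_{b_\iota<\gamma_N}e_\iota(t)D_\iota f
\]
satisfies
\begin{equation}\label{eq:rhoN}
\sum_\mu|\rho^N_{f_\mu}(t)|\lesssim\ell\,\omega^{\gamma_N}\qquad(t\geq\log\lambda+4N).
\end{equation}
The number $D_{(\mu,\pm,j)}f$ depends only on $f_\mu$, and
\begin{equation}\label{eq:Dsize}
\sum_{b_\iota=1/2}|D_\iota f|\lesssim\lambda^{1/2}(R^{1/2}+\ell),\qquad\sum_{b_\iota=b}|D_\iota f|\lesssim\ell\lambda^b\quad(b\neq1/2).
\end{equation}
\end{prop}

\begin{proof}
We argue by induction on $N$. At step $N$ we apply Lemma~\ref{lem:solve} with $\gamma=\gamma_N$ and $T=\log\lambda+4N-1$.

For $N=1$ take $y_\mu=J^1_{f_\mu}$. By~\eqref{eq:chain}, \eqref{eq:Jsize} and Proposition~\ref{prop:apriori}, we may take $A,A'\lesssim R^{1/2}+\ell$.

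For $N>1$, insert in~\eqref{eq:chain} the expansion of $J^{N-1}_{U^2f_\mu}$. Its remainder estimate holds for $t\geq T$, because $U^2f\in H(9\lambda,R)$ and $\log9<3$. It has no constant term, since $U^2f_\mu$ has mean zero. For $j\geq1$ we have
\[
P_\mu e^{-(z_\pm+2j)t}=2j(2j\pm\nu)\,e^{-(z_\pm+2j)t},
\]
and $|2j\pm\nu|\gtrsim R$ for the allowed signs. So the exponential terms of the source are matched by setting
\[
D_{(\mu,\pm,j)}f=-\frac{\kappa\,D_{(\mu,\pm,j-1)}(U^2f)}{2j(2j\pm\nu)}\qquad(j\geq1,\ b_{(\mu,\pm,j)}<\gamma_N).
\]
For $\mu=1/4$ we invert instead the operator $(\partial_t-2j)^2$ on polynomials of degree at most one. Thanks to the factor $R^{-1}$, these coefficients obey the second bound in~\eqref{eq:Dsize}. Let $y_\mu$ be $J^N_{f_\mu}$ minus these terms. Then $P_\mu y_\mu=-\kappa e^{-2t}\rho^{N-1}_{U^2f_\mu}$, and we may again take $A,A'\lesssim R^{1/2}+\ell$.

In both cases, Lemma~\ref{lem:solve} gives~\eqref{eq:rhoN}, because $R^{-1}(R^{1/2}+\ell)\lesssim\ell$. The coefficients of $y^0_\mu$ define the numbers $D_{(\mu,\pm,0)}f$. The only exception is the constant solution for $\mu=0$, whose coefficient is $\lim_{t\to\infty}K_{f_0}(t)=\int_Mf\,d\vol$.

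Moving the origin of time from $T$ to $0$ multiplies the coefficients by $O(\lambda^{b_\iota})$, with an extra factor $\ell$ if $\mu=1/4$. This proves~\eqref{eq:Dsize}, since the indices with $j=0$, $b_\iota<\gamma_N$ and $b_\iota\neq1/2$ involve only finitely many $\mu$, for which $R\lesssim1$.

By the uniqueness principle, the coefficients do not depend on $N$, $T$ or $\lambda$. They are linear in $f$. They are continuous in $q$ by dominated convergence in the formula for $\tilde\rho_\mu$.
\end{proof}

\subsection{The remainder at all times}
Fix $\beta>1$ and put
\begin{equation}\label{eq:Rdef}
\cR f(t)=K_f(t)-\int_Mf\,d\vol-\sum_{b_\iota\leq\beta}e_\iota(t)D_\iota f-\sum_{1\leq2j+1\leq\beta}\kappa^je^{-(2j+1)t}B_{j,f}(t).
\end{equation}
We call $b_\iota$, respectively $2j+1$, the \emph{order} of the corresponding term. By~\eqref{eq:Bsize} and~\eqref{eq:Dsize},
\begin{equation}\label{eq:terms}
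\text{the terms of a given order $b\neq1/2$ have total size }\lesssim\ell\,(1+t)\,\omega^b .
\end{equation}
Let $N$ be the least integer with $\gamma_N>\beta$.

\begin{prop}\label{prop:block}
For $t\geq0$,
\[
|\cR f(t)|\lesssim\ell\,\omega^\beta+1_{\{\omega\geq e^{-4N}\}}\min\bigl\{(R\omega)^{1/2},\ |\kappa|\,\omega^{5/2}R^{-1/2}\bigr\}.
\]
\end{prop}

\begin{proof}
Suppose first that $\omega<e^{-4N}$. Then $\cR f$ differs from $\rho^N_f$ by terms whose orders lie in $(\beta,\gamma_N)$. The claim follows from~\eqref{eq:rhoN}, \eqref{eq:terms} and~\eqref{eq:log}.

Now let $\omega\geq e^{-4N}$, so that $1+t\lesssim\ell$ and $\Phi(\omega)\lesssim(R\omega)^{1/2}+\ell\omega$. If $R\leq2$, every summand in~\eqref{eq:Rdef} is $\lesssim\ell\omega^\beta$, by Proposition~\ref{prop:apriori}, \eqref{eq:Dsize} and~\eqref{eq:terms}.

Assume then that $R\geq4$. Every $\mu\in\Sigma_R$ has $|\mu|>3$, and $z_+>2$ if $\mu<0$. So the terms $e_\iota D_\iota f$ in $\rho^1_f$ all have order $1/2$. Therefore $\cR f$ differs from $\rho^1_f$ by terms whose orders lie in $(7/4,\beta]$, and these are $\lesssim\ell\omega^\beta$.

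We have two bounds for $\rho^1_f$. First, \eqref{eq:Jsize} and~\eqref{eq:Dsize} give
\[
|\rho^1_f(t)|\lesssim\Phi(\omega).
\]
This suffices if $t\leq1$, because then $\omega\asymp\lambda\geq R$ and $\Phi(\omega)\lesssim\ell\omega$. Second, for $t\geq1$ apply Lemma~\ref{lem:solve} to $J^1_{f_\mu}$ with $T=t-1$ and $\gamma=\gamma_1$. We may take $A\lesssim\Phi(\omega)$ and $A'\lesssim|\kappa|\omega^2\Phi(\omega)$. By the uniqueness principle the remainder in that lemma is $\rho^1_{f_\mu}$, so
\[
|\rho^1_f(t)|\lesssim R^{-1}(1+|\kappa|\omega^2)\,\Phi(\omega).
\]
The two bounds together give
\[
|\rho^1_f(t)|\lesssim R^{-1}\Phi(\omega)+\Phi(\omega)\min\{1,|\kappa|\omega^2/R\}\lesssim\ell\omega+(R\omega)^{1/2}\min\{1,|\kappa|\omega^2/R\}.\qedhere
\]
\end{proof}

\section{Asymptotics for arbitrary functions}\label{sec:general}

\subsection{Summation over the spectrum}
Let $1<\beta<s$ and $f\in W^s(M)$. Decompose $f$ as in Lemma~\ref{lem:blocks}. By~\eqref{eq:uv} and~\eqref{eq:Dsize}, the coefficients of order at most $\beta$ attached to $f_{\lambda,R}$ have total size $\lesssim\ell\lambda^{\beta-s}\norm f_s$, uniformly on $M$. The same bound holds for $K_{f_{\lambda,R}}(t)$, by Proposition~\ref{prop:apriori}.

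For each $\lambda$ there are $O(1+\log\lambda)$ values of $R$, so these bounds are summable. Summation therefore defines continuous functions $D_\iota f$, $u_jf$, $v_jf$, with
\begin{equation}\label{eq:coeffK}
\sup_q\sum_{b_\iota\leq\beta}|D_\iota f|+\sum_{1\leq2j+1\leq\beta}\bigl(\norm{u_jf}_\infty+\norm{v_jf}_\infty\bigr)\lesssim\norm f_s .
\end{equation}
Define $\cR f$ by~\eqref{eq:Rdef}; it equals $\sum\cR f_{\lambda,R}$.

\begin{prop}\label{prop:sum}
For $t\geq0$,
\[
|\cR f(t)|\lesssim\bigl(e^{-t/2}(|\kappa|e^{-2t})^{s-1}+e^{-\beta t}\bigr)\norm f_s .
\]
If $s\geq3/2$, the first summand can be omitted.
\end{prop}

\begin{proof}
We sum the bound of Proposition~\ref{prop:block} with weights $\lambda^{-s}$. Its first term contributes $\lesssim e^{-\beta t}\sum_\lambda\ell\lambda^{\beta-s}\lesssim e^{-\beta t}$.

For the second term, put $\varepsilon=|\kappa|e^{-2t}$. The two expressions in the minimum are geometric in $R$, one increasing and one decreasing, and they agree at $R=|\kappa|\omega^2$. Hence
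\[
\sum_{R\leq\lambda}\min\bigl\{(R\omega)^{1/2},|\kappa|\omega^{5/2}R^{-1/2}\bigr\}\lesssim\min\bigl\{(\lambda\omega)^{1/2},|\kappa|^{1/2}\omega^{3/2}\bigr\}=e^{-t/2}\lambda\min\{1,(\varepsilon\lambda)^{1/2}\}.
\]
If $1<s<3/2$, the sum of $\lambda^{1-s}\min\{1,(\varepsilon\lambda)^{1/2}\}$ over powers of two is $\lesssim\varepsilon^{s-1}$. This proves the claim in that range.

If $\beta<3/2\leq s$, apply this case with $s'=(\beta+3/2)/2$, for which $2s'-3/2=\beta$. If $\beta\geq3/2$, the second term is $\lesssim\omega^{3/2}\lesssim\omega^\beta$ whenever it is present, so it is absorbed by the first.
\end{proof}

\begin{lem}\label{lem:normal}
If $s>3/2$, then $\sum_{\mu>0,\pm}\sup_q|D_{(\mu,\pm,0)}f|\lesssim\norm f_s$.
\end{lem}

\begin{proof}
Let $g\in H(\lambda,R)$ and $\mu>0$. Apply Lemma~\ref{lem:solve} to the single function $J^1_{g_\mu}$, with $T=\log\lambda$ and $\gamma=\gamma_1$. By~\eqref{eq:strip} and~\eqref{eq:Bsize}, $\int_T^{T+1}|J^1_{g_\mu}|\lesssim\ell\norm{g_\mu}$. By Proposition~\ref{prop:apriori}, also $A'/R\lesssim\ell\norm{g_\mu}$. Therefore
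\[
\sup_q|D_{(\mu,\pm,0)}g|\lesssim\ell\lambda^{\Re z_\pm}\norm{g_\mu}.
\]

Next we recall why $\Sigma_R$ has $O(R^2)$ positive elements. Each of them occurs in one of the three spaces
\[
E_n=\{\varphi\in H(2R,R):\Theta\varphi=\tfrac i2n\varphi\},\qquad n\in\{0,\pm1\}.
\]
The modulus of $\varphi\in E_n$ is constant along rotation orbits, so~\eqref{eq:trace} with $\kappa=1$ gives $\norm\varphi_\infty\lesssim R\norm\varphi$. An orthonormal basis $(\varphi_m)$ of $E_n$ then satisfies $\sum_m|\varphi_m(x)|^2\lesssim R^2$, and integration gives $\dim E_n\lesssim R^2$.

By the Cauchy--Schwarz inequality,
\[
\sum_{\mu>0,\pm}\sup_q|D_{(\mu,\pm,0)}g|\lesssim\ell(R\lambda^{1/2}+\lambda)\norm g\lesssim\ell\lambda^{3/2}\norm g,
\]
where the term $\lambda$ accounts for the finitely many $\mu<1/4$. Now take $g=f_{\lambda,R}$ and sum.
\end{proof}

\subsection{Circles and horocycles}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
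Take $q$ and $\kappa$ as in~\eqref{eq:circle}, put $D_{\theta,\iota}f(p)=D_\iota f$, and evaluate~\eqref{eq:Rdef} at time $\log L$. We have $\kappa L^{-2}=e^{-2t}$ and $[g]_\xi=[g]_\theta(p,\xi+\log(2/\theta))$, so~\eqref{eq:Rdef} becomes~\eqref{eq:main}. The estimates follow from~\eqref{eq:coeffK}, Proposition~\ref{prop:sum} and Lemma~\ref{lem:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horo}]
Take $\kappa=0$, $t=\log L$ and $q=xa_{-t}$. The horocycle average is then $K_f(t)$. Choose $1<\beta<\min\{s,3/2\}$ and put $D^\pm_\mu f=D_{(\mu,\pm,0)}f$. The only other terms in~\eqref{eq:Rdef} are $e^{-t}D_{(0,+,0)}f$ and $e^{-t}B_{0,f}$. They are $\lesssim(1+t)e^{-t}\norm f_s$ by~\eqref{eq:coeffK}, and so is $\cR f$ by Proposition~\ref{prop:sum}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:54}, positive part]
Apply Theorem~\ref{thm:main} with $s=5/4$ and $\beta=9/8$. Substitute $\log L=t+\log(\theta/2)$ in the terms with $\mu>0$; this defines $A^\pm_{\theta,\mu}f$. The substitution multiplies the coefficients by $O(1/\theta)$, because $0<\Re z_\pm<1$. This gives the stated bound on the coefficients, and also~\eqref{eq:normal} for $s>3/2$.

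Let $t\geq1$. If $L\geq1$, the remaining terms of~\eqref{eq:main} are
\[
\lesssim\bigl(L^{-1}(1+\log L)+L^{-1/2}e^{-t/2}\bigr)\norm f_{5/4}\lesssim\theta^{-1}(t+1)e^{-t}\norm f_{5/4}.
\]
If $L<1$, then
\[
k_{f,\theta}(p,t)=\frac1L\int_0^Lf\bigl(pa_t\exp\sigma W_{e^{-2t}}\bigr)\,d\sigma .
\]
This is $\lesssim L^{-1}\norm f_{5/4}$, by~\eqref{eq:trace} and Lemma~\ref{lem:blocks}. The other terms on the left of~\eqref{eq:CR} obey the same bound, since $|e_{(\mu,\pm,0)}(\log L)|\lesssim L^{-1}$. As $L^{-1}=2e^{-t}/\theta$, this proves~\eqref{eq:CR}.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

In this section constants may depend on $p$ and $\theta$. The rotation orbit of $p$ is an embedded circle, transverse to $X$ and $U$. Hence $(\sigma,\tau,y)\mapsto r_\sigma(p)a_\tau n_y$ gives coordinates on a tube $|\tau|,|y|<\varepsilon_0$ around it, with $\sigma$ taken modulo the minimal period. Applying $\phi_t$, we obtain coordinates
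\[
\Psi_t(\sigma,\tau,y)=r_\sigma(p)\,a_{t+\tau}\,n_y,\qquad|\tau|<\varepsilon_0,\quad|y|<\varepsilon_0e^{-t},
\]
on a tube around the circle of radius $t$. We have $\Ad(n_{-y})X=X+yU$ and $\Ad(n_{-y})V=V-2yX-y^2U$. It follows that, in these coordinates,
\begin{equation}\label{eq:coords}
U=\partial_y,\qquad X=\partial_\tau-y\partial_y,\qquad V=-2e^{-t-\tau}\partial_\sigma+2y\partial_\tau+(e^{-2t-2\tau}-y^2)\partial_y,
\end{equation}
and the volume is a constant multiple of $e^{t+\tau}d\sigma\,d\tau\,dy$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
We first show that, for smooth $g$ and $\beta<3/2$,
\begin{equation}\label{eq:Vg}
\cR_\theta(Vg)(p,t)=e^{-2t}k_{Ug,\theta}(p,t).
\end{equation}
By continuity we may assume that $g\in H(\lambda,R)$ and $\square g=\mu g$. We use the notation of Section~\ref{sec:ode}. By~\eqref{eq:V},
\[
K_{Vg}=\kappa e^{-2t}K_{Ug}-e^{-t}[g]_t .
\]
Moreover $UVg=-(X^2-X+\mu)g$. If $\mu\neq0$, then~\eqref{eq:h} gives $u_0(Vg)=-g$, so $B_{0,Vg}=-[g]_t$. If $\mu=0$, put $\tilde g=(X-1)^{-1}g$. Then $u_0(Vg)=-X\tilde g$, so $B_{0,Vg}=-[g]_t-[\tilde g]_0$.

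In both cases $J^1_{Vg}=\kappa e^{-2t}K_{Ug}+ce^{-t}$ for some constant $c$. By the uniqueness principle, the exponential terms of order at most $\beta$ add up to $ce^{-t}$. Thus $\cR(Vg)=\kappa e^{-2t}K_{Ug}$, which is~\eqref{eq:Vg}.

Now fix $\chi\in C_c^\infty((-1,1)^2)$ with $\partial_2\chi(0,0)=1$. For large $t$ put $\lambda=e^{2t}$, and define $g$ by
\[
g\circ\Psi_t(\sigma,\tau,y)=\chi(\lambda\tau,\lambda y),
\]
extended by zero. On the circle of radius $t$ we have $Ug=\lambda$, so $\cR_\theta(Vg)(p,t)=1$ by~\eqref{eq:Vg}.

By~\eqref{eq:coords}, $Vg\circ\Psi_t=\chi_t(\lambda\tau,\lambda y)$, where
\[
\chi_t(\alpha,\eta)=2\eta\,\partial_1\chi+\bigl(e^{-2\alpha/\lambda}-\eta^2/\lambda\bigr)\partial_2\chi .
\]
The functions $\chi_t$ form a bounded family in $C_c^\infty((-1,1)^2)$. Again by~\eqref{eq:coords}, each further derivative along $X$, $U$ or $V$ costs at most a factor $O(\lambda)$. The support of $g$ has volume $O(e^t\lambda^{-2})$. Hence $\norm{Vg}_m\lesssim e^{t/2}\lambda^{m-1}$ for $m=0$ and $m=2$. By interpolation,
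\[
\norm{Vg}_s\lesssim e^{t/2}\lambda^{s-1}=e^{(2s-3/2)t},
\]
so $f=Vg$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Fix an integer $m>s$. Let $g$ be a smooth function with $g\circ\Psi_0=y^m$ near the rotation orbit of $p$, and put $F=V^mg$. Since $V=U-2\Theta$, the Poincar\'e--Birkhoff--Witt theorem gives $V^m=\Theta Q'+Q$, where $Q$ is $U^m$ plus a polynomial in $X,U$ of lower degree.

Derivatives along $\Theta$ have average zero on the rotation orbit. Also $F\circ\phi_\xi=e^{-m\xi}V^m(g\circ\phi_\xi)$. Therefore
\[
k_{F,4\pi}(p,\xi)=\frac{e^{-m\xi}}{4\pi}\int_0^{4\pi}Q(g\circ\phi_\xi)(r_\sigma p)\,d\sigma .
\]
This equals $m!$ at $\xi=0$. It is $O(e^{-m\xi})$ as $\xi\to\infty$, because derivatives of $g\circ\phi_\xi$ along $X$ and $U$ stay bounded.

For given $t\geq0$ put $f=F\circ\phi_{-t}$. Then $f$ has mean zero, and $k_{f,4\pi}(p,\xi)=k_{F,4\pi}(p,\xi-t)=o(e^{-\beta\xi})$. The endpoint terms vanish for $\theta=4\pi$. As $f$ is smooth, Theorem~\ref{thm:main} with a slightly larger $\beta$ shows that $\cR_{4\pi}f(p,\xi)=o(e^{-\beta\xi})$. By the uniqueness principle, the sum over $\iota$ in~\eqref{eq:main} vanishes identically. Hence $\cR_{4\pi}f(p,t)=m!$.

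Finally, each derivative of $F\circ\phi_{-t}$ costs at most a factor $O(e^t)$, so $\norm f_s\lesssim e^{st}$ by interpolation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:54}, negative part]
Suppose that~\eqref{eq:CR} holds at some $p$ and $\theta$, for all smooth $f$ and some $s<5/4$. Increasing $s$, we may assume $s>1$. For smooth $f$, the uniqueness principle shows that the sum in~\eqref{eq:CR} is the sum of the terms with $\mu>0$ in~\eqref{eq:main}, for any $\beta\in(1,s)$. By~\eqref{eq:coeff}, it follows that $|\cR_\theta f(p,t)|\lesssim(t+1)e^{-t}\norm f_s$. This contradicts Theorem~\ref{thm:sharp}(1), since $2s-3/2<1$.
\end{proof}

\section{The distributional limit theorem}\label{sec:CLT}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Write $v=v_0f$. It is the uniform sum of the functions
\[
v^\lambda=-\int_0^\infty\xi e^{-\xi}\,U(f_{\lambda,1})\circ\phi_\xi\,d\xi,
\]
since $\Sigma_1=\{0\}$. These are real and have mean zero. By Proposition~\ref{prop:h}, $\norm{v^\lambda}_\infty\lesssim\ell\lambda^{-1/4}\norm f_{5/4}$. The map $\phi_\xi$ has Lipschitz constant $O(e^\xi)$, so the embedding $W^3\subset C^1$ gives $\norm{v^\lambda}_{C^{1/2}}\lesssim\lambda^4\norm f$. Interpolating between the two bounds shows that $v$ is H\"older continuous.

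Put $S_t(x)=\int_0^tv(\phi_\xi x)\,d\xi$. Theorem~\ref{thm:main} with $s=5/4$ gives, uniformly in $p$,
\[
e^t\Bigl(k_{f,\theta}(p,t)-\int_Mf\,d\vol\Bigr)=\frac2\theta\bigl(S_t(r_\theta p)-S_t(p)\bigr)+O(1).
\]
We use Ratner's central limit theorem~\cite{RatnerCLT}: for a real H\"older function of mean zero, the variance $\varsigma^2$ exists and $S_t/\sqrt t\to\mathcal N(0,\varsigma^2)$ under $\vol$. Fix $\alpha\in\R$, and put $Z_t=e^{i\alpha S_t/\sqrt t}$ and $c=e^{-\alpha^2\varsigma^2/2}$. It suffices to prove that
\begin{equation}\label{eq:char}
\int_M\overline{Z_t(p)}\,Z_t(r_\theta p)\,d\vol(p)\longrightarrow c^2 .
\end{equation}

The first step is Eagleson's argument~\cite{Eagleson}. For fixed $\xi$ we have $\norm{Z_t\circ\phi_\xi-Z_t}_\infty\to0$. Every weak$^*$ limit point of $Z_t$ in $L^\infty(M)$ is thus invariant under the geodesic flow. By ergodicity it is constant, and by the central limit theorem it equals $c$. So $Z_t\to c$ weak$^*$ in $L^\infty(M)$, and the same holds in $L^\infty(G)$ for the lifts.

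Let $\mathsf K=\SO_2(\R)$, and let $\pi\colon G\to\mathsf K$ be the projection in the Iwasawa decomposition $g=\pi(g)a_\tau n_y$. As $v$ is H\"older and the flow contracts $U$, the difference $S_t(g)-S_t(\pi(g))$ is bounded on compact subsets of $G$, uniformly in $t$. Hence $Z_t-Z_t\circ\pi\to0$ locally uniformly. Testing against product densities in Iwasawa coordinates, we see that $Z_t|_{\mathsf K}\to c$ weak$^*$ in $L^\infty(\mathsf K)$. Products span a dense subspace of $L^1(\mathsf K\times\mathsf K)$, so $\overline{Z_t}\otimes Z_t\to c^2$ weak$^*$ in $L^\infty(\mathsf K\times\mathsf K)$.

Finally, consider the map $g\mapsto(\pi(g),\pi(g\exp\theta\Theta))$. The kernel of its differential is $\mathfrak b\cap\Ad(\exp\theta\Theta)\mathfrak b$, where $\mathfrak b$ is spanned by $X$ and $U$. This intersection is one-dimensional because $\exp\theta\Theta\neq\pm I$, so the map is a submersion. It therefore sends the Haar measure on a bounded fundamental domain for $\Gamma$ to an absolutely continuous measure on $\mathsf K\times\mathsf K$. Testing $\overline{Z_t}\otimes Z_t$ against the density of this measure gives~\eqref{eq:char}.
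\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AB} A.~Adam, V.~Baladi, \emph{Horocycle averages on closed manifolds and transfer operators}, Tunis. J. Math. \textbf{4} (2022), 387--441.
\bibitem{BF} A.~Bufetov, G.~Forni, \emph{Limit theorems for horocycle flows}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 851--903.
\bibitem{Burger} M.~Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. \textbf{61} (1990), 779--803.
\bibitem{Corso} E.~Corso, \emph{The distribution of dilating sets: a journey from Euclidean to hyperbolic geometry}, arXiv:2409.04611 (2024).
\bibitem{CR} E.~Corso, D.~Ravotti, \emph{Large hyperbolic circles}, arXiv:2208.07771 (2022).
\bibitem{DS} Z.~Deng, Y.~Sun, \emph{Asymptotic expansion for expanding spherical averages in real rank one spaces}, arXiv:2601.21954 (2026).
\bibitem{DFG} S.~Dyatlov, F.~Faure, C.~Guillarmou, \emph{Power spectrum of the geodesic flow on hyperbolic manifolds}, Anal. PDE \textbf{8} (2015), 923--1000.
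\bibitem{Eagleson} G.~K.~Eagleson, \emph{Some simple conditions for limit theorems to be mixing}, Theory Probab. Appl. \textbf{21} (1976), 637--642.
\bibitem{Edwards} S.~Edwards, \emph{On the equidistribution of translates of orbits of symmetric subgroups in $\Gamma\backslash G$}, preprint (2018).
\bibitem{EM} A.~Eskin, C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.
\bibitem{Faure} F.~Faure, \emph{From geodesic flow to wave dynamics on hyperbolic surfaces}, arXiv:2605.28243 (2026).
\bibitem{FF} L.~Flaminio, G.~Forni, \emph{Invariant distributions and time averages for horocycle flows}, Duke Math. J. \textbf{119} (2003), 465--526.
\bibitem{FFT} L.~Flaminio, G.~Forni, J.~Tanis, \emph{Effective equidistribution of twisted horocycle flows and horocycle maps}, Geom. Funct. Anal. \textbf{26} (2016), 1359--1448.
\bibitem{Lang} S.~Lang, \emph{$\SL_2(\R)$}, Graduate Texts in Mathematics 105, Springer, 1985.
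\bibitem{Margulis} G.~A.~Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.
\bibitem{Randol} B.~Randol, \emph{The behavior under projection of dilating sets in a covering space}, Trans. Amer. Math. Soc. \textbf{285} (1984), 855--859.
\bibitem{RatnerCLT} M.~Ratner, \emph{The central limit theorem for geodesic flows on $n$-dimensional manifolds of negative curvature}, Israel J. Math. \textbf{16} (1973), 181--197.
\bibitem{Ratner} M.~Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.
\bibitem{Rav} D.~Ravotti, \emph{Asymptotics and limit theorems for horocycle ergodic integrals \`a la Ratner}, with an appendix by E.~Corso, arXiv:2107.02090 (2021).
\end{thebibliography}
\end{document}
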